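\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,algorithm,algorithmic}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Mod}{\mathscr M}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Rate}{\mathcal I}
\newcommand{\Var}{\operatorname{Var}}

\title{Oversampled Modulo Conversion: Exact Information Rate,\\ Unfolding Threshold and One-Bit Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A modulo analog-to-digital converter keeps only the $R$ least significant bits of each sample and relies on oversampling to restore the others. For uniform sampling, the known guarantee gives up a fixed number of bits per sample against Shannon's bound. At small error probability it says nothing about one-bit converters. We show that this loss is not inherent. For a Gaussian signal with oversampling factor $\lambda\to\infty$ and dynamic range $e^{a\lambda}$, the information rate of the noisy folded samples tends to $\min\{a,C\}$, where $C$ is the capacity of the scalar modulo channel. This holds for every noise with a bounded density. For an $R$-bit converter $C=R\log2$, and $a=C$ is the exact threshold for unfolding a sample from its correctly unfolded past, with a look-ahead independent of $\lambda$. Below the threshold, the signal is also recovered modulo the folding range without any side information. As an application, a one-bit modulo receiver attains the high-SNR capacity of the band-limited Gaussian channel to first order, at the smallest possible sampling rate. The proof combines polynomial approximation and linear prediction with an entropy argument over many time scales.
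\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{A Brief History of Modulo Conversion}

Discarding the most significant bits of a correlated signal was proposed by Ericson and Ramamoorthy \cite{ER} under the name modulo-PCM. Boufounos \cite{Bou} later showed that periodic quantizers, including one-bit ones, reach an error that is exponentially small in the number of measurements, provided the measurements are random projections. Unlimited sampling \cite{BKR} brought the idea to uniformly sampled band-limited functions. Without noise, any rate above the Nyquist rate suffices for signals of finite energy \cite{RO}.

Our starting point is the work of Beckmann, Bhandari and Krahmer \cite{BBK} on the Modulo Radon Transform. They write a measurement as its folded value plus an integer. Since high-order differences of a smooth signal are tiny, these integers are determined up to a few constants of summation. We apply the same decomposition to a question outside tomography: how much information do the bits of a modulo converter carry?

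\subsection{Towards Conversion at the Shannon Limit}

\subsubsection*{Limitations of Prediction-Based Unfolding}
Consider a Gaussian signal with flat spectrum, sampled at $\lambda$ times its Nyquist rate with $R$ bits per sample. By Shannon's rate--distortion bound, its relative mean square error is at least $2^{-2R\lambda}$. Ordentlich, Tabak, Hanumolu, Singer and Wornell \cite{OTHSW} unfold each sample by linear prediction from the correctly unfolded past. They reach the error $2^{-2(R-\delta+o(1))\lambda}$, and bound the probability of an unfolding error, or \emph{overload}, by
\begin{equation}\label{eq:old}
2\exp\bigl(-\tfrac32\,4^{\delta}\bigr).
\end{equation}
The back-off $\delta$ is paid at every sample, so it changes the exponent, and it must grow as the overload probability is reduced. The authors ascribe their loss to the scalar nature of the quantizer. They also note that their scheme becomes attractive only from about two bits per sample, whereas the random projections of \cite{Bou} work with one. This leaves open whether a modulo converter on a uniform grid must lose in the exponent, and what it can achieve with a single bit.

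\subsubsection*{Recent Advances}
Later work treats two-channel converters \cite{Yan} and folding with respect to lattices \cite{KE}. Romero and Shafkulovska \cite{RS} show that worst-case recovery from equispaced folded samples is unstable, and that an energy bound restores stability. To our knowledge, \eqref{eq:old} remains the best guarantee for the problem above, and the information rate of the folded samples has not been determined.

\subsubsection*{Our Approach}
We prove that, to first order in $\lambda$, folding loses no information until the folded samples are as random as they can be. The proof is a dichotomy. If information is lost, then a block of the remote past remains ambiguous. The ambiguity is visible at many amplitude scales in a short stretch of later samples. Since the block's response is smooth, like the signals in \cite{BBK}, folding hides almost none of it on such a stretch. Many blocks of very different ages therefore perturb the current sample independently, and together they make it uniform on the circle.

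The last step adapts an idea from the theory of self-similar measures: Hochman's growth of entropy under convolution \cite{Hoc}, in the form of summing contributions from separated blocks used by Breuillard and Varj\'u \cite{BV} and by Kittle and Kogler \cite{KK}. The short-stretch estimate is a relative of the Erd\H{o}s--Kahane argument \cite{Kah}, and it uses prediction as in \cite{OTHSW}.

\subsection{Scope and Organization of this Paper}

Section~\ref{sec:channel} defines the model, states the main result (Theorem~\ref{thm:main}) and reduces it to a causal prototype. The prototype is analyzed in Section~\ref{sec:sat}. Section~\ref{sec:rec} gives the unfolding threshold (Theorem~\ref{thm:unfold}) and a recovery result without side information (Corollary~\ref{cor:denoise}). Section~\ref{sec:assess} specializes to $R$-bit converters and receivers. All results are asymptotic in $\lambda$, and we obtain no rate of convergence. Section~\ref{sec:end} explains what this leaves open.

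\section{The Folded Gaussian Channel}\label{sec:channel}

We normalize the folding range to one, put $\Mod(t)=t-\lfloor t+\frac12\rfloor$, and identify $[-\frac12,\frac12)$ with the circle. Logarithms are natural unless marked. We write $H$ for discrete entropy, $h$ for differential entropy, $\bar h$ for its rate, and $\Rate$ for the mutual information per sample. The letters $\gamma,\gamma^{(i)},\xi$ denote independent sequences of independent standard normal variables.

The \emph{signal} $X=(X_t)_{t\in\Z}$ is a centered stationary Gaussian process whose spectral density $S_\lambda$ vanishes outside $[-\pi/\lambda,\pi/\lambda]$. We assume throughout that
\begin{equation}\label{eq:a}
\frac1{4\pi}\int_{-\pi}^{\pi}\log\bigl(1+S_\lambda(\omega)\bigr)\,d\omega\longrightarrow a\in(0,\infty)\qquad(\lambda\to\infty).
\end{equation}
For a flat spectrum, this says that the standard deviation of $X_t$ is $e^{(a+o(1))\lambda}$. The \emph{noise} $(Z_t)$ is i.i.d., independent of $X$, and has a fixed bounded density on $[-\frac12,\frac12)$. We set
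\[
V_t=X_t+Z_t,\qquad W_t=\Mod(V_t),\qquad C=-h(Z_0).
\]
Then $\Rate(X;W)=\bar h(W)-h(Z_0)$, and $C$ is the capacity of the scalar channel $x\mapsto\Mod(x+Z_0)$.

The main example is the dithered $R$-bit modulo converter of \cite{OTHSW}. It outputs $b_t=\lfloor2^R(X_t+D_t)\rfloor\bmod 2^R$, where the dithers $D_t$ are i.i.d.\ uniform on $[0,2^{-R})$ and known to the decoder. Then $\Mod(2^{-R}(b_t+\frac12)-D_t)=W_t$, with $Z_t$ uniform on an interval of length $2^{-R}$. Thus $C=R\log2$.

\subsection{Elementary Properties}

For a random vector $U$ with a density and finite entropies, the decomposition into folded and integer parts gives
\begin{equation}\label{eq:dec}
h(U)=h(\Mod U)+H(U-\Mod U\mid\Mod U).
\end{equation}
For $\eta>0$ we use the perturbed processes
\[
Y=X+\eta\gamma,\qquad V'=Y+Z,\qquad W'=\Mod(V'),
\]
and put $\beta(\eta)=h(Z_0+\eta\gamma_0)-h(Z_0)$. As $\eta\to0$, the densities of $Z_0+\eta\gamma_0$ are uniformly bounded, have uniformly Gaussian tails and converge in $L^1$. Hence $\beta(\eta)\to0$. Replacing $S_\lambda$ by $S_\lambda/\eta^2$ changes \eqref{eq:a} by at most $|\log\eta|/\lambda$. So, for fixed $\eta$,
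\begin{equation}\label{eq:IY}
\Rate(X;Y)=\frac1{4\pi}\int_{-\pi}^\pi\log(1+S_\lambda/\eta^2)\,d\omega\longrightarrow a.
\end{equation}

\begin{proposition}\label{prop:upper}
We have $\limsup_{\lambda\to\infty}\Rate(X;W)\le\min\{a,C\}$.
\end{proposition}

\begin{proof}
The bound $C$ follows from $\bar h(W)\le0$. Since $W_t=\Mod(Y_t+Z_t-\eta\gamma_t)$, identity \eqref{eq:dec} gives $h(W_t\mid Y_t)\le h(Z_0)+\beta(\eta)$. Therefore
\[
\Rate(X;W)\le\Rate(X;Y)+\Rate(X;W\mid Y)\le\Rate(X;Y)+\beta(\eta).
\]
Apply \eqref{eq:IY} and let $\eta\to0$.
\end{proof}

\subsection{The Information Rate}

\begin{theorem}[Information rate of folded samples]\label{thm:main}
Under \eqref{eq:a},
\[
\lim_{\lambda\to\infty}\Rate(X;W)=\min\{a,C\}.
\]
\end{theorem}

The lower bound comes from a causal prototype that does not involve $\lambda$. Fix $s>0$ and let
\[
g(z)=\exp\Bigl(a\,\frac{1+z}{1-z}\Bigr)=\sum_{k\ge0}g_kz^k .
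\]
For a set $I\subset\Z$ of input times that is bounded below, put
\[
P^I_t=s\sum_{k\in I,\ k\le t}g_{t-k}\,\xi_k,\qquad P=P^{[0,\infty)},\qquad Q_t=\Mod(P_t+Z_t).
\]
Define $\varphi_n=h(Q_n\mid Q_{[0,n)})-h(Z_0)$. Conditioning on $\xi_0$ turns $(Q_t)_{t\ge1}$ into a shifted copy of $(Q_t)_{t\ge0}$, up to known rotations, and makes it independent of $Q_0$. Hence $\varphi_n$ increases to a limit $f\le C$, and
\begin{equation}\label{eq:f}
I(\xi;Q_{[0,n)})=\varphi_0+\dots+\varphi_{n-1}\le nf .
\end{equation}

\begin{theorem}[Saturation]\label{thm:sat}
For all $a,s>0$ we have $f\ge\min\{a,C\}$.
\end{theorem}

We prove this in Section~\ref{sec:sat}. The next lemma connects the prototype to the signal.

\begin{lemma}\label{lem:transfer}
Fix $\eta>0$ and $m\ge1$, and take $s=\eta$. Then
\[
\lim_{\lambda\to\infty}h(W'_{[0,m)}\mid Y_{<0})=m\,h(Z_0)+\varphi_0+\dots+\varphi_{m-1}.
\]
\end{lemma}

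\begin{proof}
By the Wold decomposition, $Y$ is $\eta$ times the convolution of its normalized innovations with the Taylor coefficients of the outer function
\[
g_\lambda(z)=\exp\Bigl(\frac1{4\pi}\int_{-\pi}^\pi\frac{e^{i\omega}+z}{e^{i\omega}-z}\,\log\bigl(1+S_\lambda(\omega)/\eta^2\bigr)\,d\omega\Bigr).
\]
The measure in the exponent is supported in $[-\pi/\lambda,\pi/\lambda]$, and its mass tends to $a$ by \eqref{eq:IY}. So $g_\lambda\to g$ locally uniformly in the unit disc, and the Taylor coefficients converge.

Given $Y_{<0}$, the vector $Y_{[0,m)}$ is thus a known vector plus a centered Gaussian, whose covariance tends to the nonsingular covariance of $P_{[0,m)}$. After adding $Z$, folding and removing the known rotation, the densities converge uniformly to that of $Q_{[0,m)}$. Hence the entropies converge.
\end{proof}

With these two statements in hand, the main theorem follows quickly.

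\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $m\,\bar h(W')=h(W'_{[0,m)}\mid W'_{<0})\ge h(W'_{[0,m)}\mid Y_{<0})$. Letting $\lambda\to\infty$ and then $m\to\infty$ gives $\liminf\bar h(W')\ge h(Z_0)+f$. By data processing and \eqref{eq:dec},
\[
\Rate(X;W)\ge\Rate(X;W')\ge\bar h(W')-h(Z_0)-\beta(\eta).
\]
Theorem~\ref{thm:sat} yields $\liminf\Rate(X;W)\ge\min\{a,C\}-\beta(\eta)$. Let $\eta\to0$ and apply Proposition~\ref{prop:upper}.
\end{proof}

\section{Saturation of the Prototype}\label{sec:sat}

Theorem~\ref{thm:sat} rests on a statement about a single block of inputs. We feed the prototype during $[0,L)$, switch the input off, and keep observing the folded response with very small noise. If $f<a$, some much later sample is still far more uncertain than this noise.

\begin{proposition}[One block]\label{prop:block}
Suppose that $f<a$, and let $\rho>0$. There is $\varepsilon_0\in(0,1]$ with the following property. For every $\varepsilon\in(0,\varepsilon_0]$ and every integer $D\ge0$ there are integers $L\ge1$ and $d\ge D$ such that $T_t=P_t^{[0,L)}+\varepsilon\gamma_t$ satisfies
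\[
\E\,\Bigl|\E\bigl[e^{2\pi ijT_{L+d}}\bigm|Q_{[0,L)},\ \Mod(T)_{[L,L+d)}\bigr]\Bigr|\le1-\rho\varepsilon^2\qquad\text{for all }j\in\Z\setminus\{0\}.
\]
\end{proposition}

The proof needs three lemmas.

\subsection{Estimates for the Filter}

Let $\Delta x_t=x_{t+1}-x_t$.

\begin{lemma}\label{lem:filter}
There is $c=c(a,s)\ge1$ such that the following hold for every integer $L\ge1$.
\begin{enumerate}
\item[(i)] If $I\subset[t-3L,t)$, then $\E|\Delta^jP^I_t|^2\le L^{-j}e^{c\sqrt L}$ for all $j\ge0$. For $j=0$ it suffices that $I\subset[t-3L,\infty)$.
\item[(ii)] If $B\ge s$, then $I\bigl(\xi;(P+B\gamma)_{[0,L)}\bigr)\ge aL-c\sqrt L\,\bigl(1+\log(B/s)\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $g$ is holomorphic on the Riemann sphere except at $1$. So for $k\ge1$,
\[
\Delta^jg_k=-\frac1{2\pi i}\oint_{|z-1|=1/(2\sqrt L)}g(z)\,z^{-k-1}(z^{-1}-1)^j\,dz .
\]
On this circle we have $|z^{-1}-1|\le L^{-1/2}$ and $|g(z)|\le e^{5a\sqrt L}$. If $k\le3L$, we also have $|z|^{-k-1}\le e^{4\sqrt L}$. Hence
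\[
|\Delta^jg_k|\le L^{-j/2}e^{(5a+4)\sqrt L}\qquad(1\le k\le3L).
\]
For $j=0$ this also holds for $g_0=e^a$. Summing the squares gives (i).

(ii) Let $\sigma_1,\dots,\sigma_L$ be the singular values of the lower triangular Toeplitz matrix $(g_{t-k})_{0\le k\le t<L}$. Its determinant gives $\sum\log\sigma_i=aL$. Its inverse is the Toeplitz matrix of the inner function $1/g=\sum u_kz^k$. So $\sigma_i\ge1$ and $\sum u_k^2=1$.

Put $r^2=e^{-1/L}$, and compute the Frobenius norm of the inverse. Since $\min\{x,1\}\le2(1-e^{-x})$,
\[
\sum_i(1-\sigma_i^{-2})=L\sum_ku_k^2\min\{k/L,1\}\le\frac{L}{\pi}\int_{-\pi}^{\pi}\bigl(1-|g(re^{i\omega})|^{-2}\bigr)\,d\omega .
\]
Here $\log|g(re^{i\omega})|$ is $a$ times the Poisson kernel, hence at most $5a/(L\omega^2)$. The integrand is therefore at most $\min\{1,10a/(L\omega^2)\}$, and the right-hand side is $O(\sqrt L)$.

Consequently, only $O(\sqrt L)$ of the $\sigma_i$ exceed $2$. The others satisfy $\log\sigma_i\le\frac43(1-\sigma_i^{-2})$, so they contribute $O(\sqrt L)$ to $\sum\log\sigma_i$. The information in (ii) equals
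\[
\frac12\sum_i\log(1+s^2\sigma_i^2/B^2)\ge\sum_{\sigma_i>2}\log(s\sigma_i/B),
\]
and the claim follows after enlarging $c$.
\end{proof}

A vector $x$ in white Gaussian noise of variance $B^2$ conveys at most $\E\|x\|^2/(2B^2)$ nats. As $L\le e^{\sqrt L}$, part (i) gives
\begin{equation}\label{eq:crude}
I\bigl(\xi;(P^I+B\gamma)_{[t,t+\ell)}\bigr)\le1\qquad\text{if }I\subset[t-L,\infty),\quad\ell\le L,\quad B\ge e^{c\sqrt L}.
\end{equation}

\subsection{Unfolding a Short Stretch by Finite Differences}

The next lemma resembles unlimited sampling. In \cite{BBK}, the constants of summation are fixed by a boundary condition. We have no such condition, and show instead that the constants have negligible entropy.

\begin{lemma}\label{lem:unfold}
For every $\theta>0$ there is $\varepsilon_0\in(0,1]$ such that the following holds for each $\varepsilon\in(0,\varepsilon_0]$, all sufficiently large $L$ and all $\ell\le L$. The vector $T=(P^{[0,L)}+\varepsilon\gamma)_{[L,L+\ell)}$ satisfies
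\[
H(T-\Mod T\mid\Mod T)\le\theta L .
\]
\end{lemma}

\begin{proof}
Let $\alpha\in(0,1)$ be chosen later, and put
\[
\mu=\tfrac\alpha2\,e^{-1-c/\alpha},\qquad k=\lceil\alpha\sqrt L\rceil,\qquad m=\lceil\mu L\rceil .
\]
For large $L$ we have $m\le2\mu L\le\alpha L$.

\emph{Step 1: the first $m$ samples.} Let $I\subset[t_0-2L,t_0)$ and $x_u=P^I_{t_0+u}$ for $0\le u<m$. Summing $\Delta^kx$ a total of $k$ times gives
\[
x_u=\sum_{j<k}\binom uj\Delta^jx_0+r_u,\qquad r_u=\sum_{v=0}^{u-k}\binom{u-1-v}{k-1}\Delta^kx_v .
\]
The coefficients in $r_u$ add up to $\binom uk\le(em/k)^k$. By Lemma~\ref{lem:filter}(i) and the choice of $\mu$,
\[
(\E r_u^2)^{1/2}\le\Bigl(\frac{em}{k\sqrt L}\Bigr)^ke^{c\sqrt L/2}\le e^{-ck/\alpha}\,e^{c\sqrt L/2}\le e^{-c\sqrt L/2}.
\]
The vector $x-r$ lies in a fixed space of dimension at most $k$. So all but the $k$ largest eigenvalues of the covariance of $x$ add up to at most $me^{-c\sqrt L}$. Every eigenvalue is at most $me^{c\sqrt L}$. For fixed $\varepsilon$ and large $L$ it follows that
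\begin{equation}\label{eq:short}
I(\xi;x+\varepsilon\gamma)\le\frac k2\log\bigl(1+me^{c\sqrt L}/\varepsilon^2\bigr)+\frac{me^{-c\sqrt L}}{2\varepsilon^2}\le c\alpha L .
\end{equation}

\emph{Step 2: prediction errors.} Put $v_t^2=\Var(T_t\mid T_{[L,t)})\ge\varepsilon^2$. By \eqref{eq:short} and the chain rule,
\[
\sum_{L\le t<L+m}\log(v_t/\varepsilon)\le c\alpha L .
\]
For later $t$ we compare with $T^*=P^{[-2L,0)}+\varepsilon\gamma$. Let $w_j^2=\Var(T^*_j\mid T^*_{[0,j)})$. Again by \eqref{eq:short}, some $j<m$ satisfies $\log(w_j/\varepsilon)\le c\alpha/\mu$.

If $L+m\le t<L+\ell$, then $[0,L)\subset[t-j-2L,t-j)$. So the covariance of $T_{[t-j,t]}$ is dominated by that of $T^*_{[0,j]}$. Linear prediction errors are monotone in the covariance, and hence
\[
v_t\le w_j\le\varepsilon e^{c\alpha/\mu}.
\]

\emph{Step 3: the integers.} Given $T_{[L,t)}$ and $\Mod(T_t)$, the integer $T_t-\Mod(T_t)$ is determined by the prediction error rounded to the nearest integer. A rounded $N(0,v^2)$ variable has entropy at most $c_1\log(1+v)$, with an absolute constant $c_1$. Indeed, its entropy is $O(v)$ for $v\le1$ and $\log v+O(1)$ for $v\ge1$. Using $1+v_t\le2v_t/\varepsilon$ for the first $m$ terms, the chain rule gives
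\[
H(T-\Mod T\mid\Mod T)\le c_1\bigl(c\alpha L+m+L\varepsilon e^{c\alpha/\mu}\bigr).
\]
Choose first $\alpha$ and then $\varepsilon_0$ small enough.
\end{proof}

\subsection{Accumulation over Amplitude Scales}

We next show that lost information is highly concentrated in the unfolded samples just after a block.

\begin{lemma}\label{lem:acc}
Suppose that $\delta=a-f>0$. There is an integer $K\ge2$ such that, for every integer $J\ge1$, all sufficiently large $\ell$ and $L=K^J\ell$,
\[
I\bigl(\xi;(P^{[0,L)}+\gamma)_{[L,L+\ell)}\bigm|Q_{[0,L)}\bigr)\ge J\delta\ell/4 .
\]
\end{lemma}

\begin{proof}
For fixed $\ell$, define
\[
\Phi(n,B)=I\bigl(\xi;(P^{[0,n)}+B\gamma)_{[n,n+\ell)}\bigm|Q_{[0,n)}\bigr).
\]
This is at most the corresponding unconditional information, because the Gaussian noise is independent of $(\xi,Q)$.

\emph{Step 1: monotonicity.} Let $B\le B'$. Realize the observation $U'$ with noise level $B'$ by adding independent noise to the observation $U$ with level $B$. Then
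\[
\Phi(n,B)-\Phi(n,B')=I(\xi;U\mid U',Q_{[0,n)})\ge0 .
\]
By the chain rule, conditioning in addition on $\xi_0$ cannot increase the right-hand side. After subtracting the contribution of $\xi_0$, what remains is a shifted copy of the system of length $n-1$. Hence
\begin{equation}\label{eq:mono}
\Phi(n,B)-\Phi(n,B')\ \text{ is nondecreasing in }n .
\end{equation}
Letting $B'\to\infty$ shows that $\Phi(n,B)$ is nondecreasing in $n$ as well.

\emph{Step 2: one scale.} Put $\kappa=\delta/(4c)$. Let $N$ be a large multiple of $\ell$ with $\kappa\sqrt N\ge c\sqrt\ell$, and set $B=e^{\kappa\sqrt N}$ and $U=(P+B\gamma)_{[0,N)}$. By Lemma~\ref{lem:filter}(ii) and \eqref{eq:f},
\[
h(U\mid Q_{[0,N)})-N\,h(B\gamma_0)\ge I(\xi;U)-I(\xi;Q_{[0,N)})\ge\delta N/2 .
\]
Split $[0,N)$ into intervals of length $\ell$. Entropy is subadditive, and it increases when conditions are dropped. So one interval $A=[n,n+\ell)$ satisfies
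\[
\delta\ell/2\le I(\xi;U_A\mid Q_{[0,n)})=I(\xi_A;U_A\mid Q_{[0,n)})+\Phi(n,B).
\]
Since $\xi_A$ is independent of $(\xi_{[0,n)},Q_{[0,n)})$, the first term on the right is at most $I(\xi;(P^A+B\gamma)_A)$. This is at most $1$ by \eqref{eq:crude} with $L=\ell$. Step 1 now gives
\begin{equation}\label{eq:one}
\Phi\bigl(N,e^{\kappa\sqrt N}\bigr)\ge\delta\ell/2-1 .
\end{equation}

\emph{Step 3: many scales.} Choose an integer $K\ge\max\{2,(c/\kappa)^2\}$, and put $N_i=K^i\ell$ and $B_i=e^{\kappa\sqrt{N_i}}$. Then $B_{i+1}\ge e^{c\sqrt{N_i}}$, so $\Phi(N_i,B_{i+1})\le1$ by \eqref{eq:crude}. For $1\le i\le J$, \eqref{eq:mono} and \eqref{eq:one} yield
\[
\Phi(L,B_i)-\Phi(L,B_{i+1})\ge\Phi(N_i,B_i)-\Phi(N_i,B_{i+1})\ge\delta\ell/2-2 .
\]
Summing over $i$ gives $\Phi(L,1)\ge\Phi(L,B_1)\ge J(\delta\ell/2-2)$. This is at least $J\delta\ell/4$ for large $\ell$.
\end{proof}

\subsection{Summation over Independent Blocks}

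We can now prove the two statements that were postponed.

\begin{proof}[Proof of Proposition~\ref{prop:block}]
Choose $\tau>0$ with $e^{2\tau}\ge12\rho$, and then $J$ with $J\delta/4\ge\tau+2$. Let $\varepsilon_0$ be given by Lemma~\ref{lem:unfold} for $\theta=K^{-J}$. Fix $\varepsilon\le\varepsilon_0$ and $D$, take $\ell$ large, and put $L=K^J\ell$, so that $\theta L=\ell$.

Lemma~\ref{lem:acc} remains true with the smaller noise $\varepsilon\gamma$. By Lemma~\ref{lem:unfold}, folding costs at most $\ell$ nats. Thus
\[
I\bigl(\xi;\Mod(T)_{[L,L+\ell)}\bigm|Q_{[0,L)}\bigr)\ge(\tau+1)\ell .
\]
Let $\mathcal F_d$ be generated by $Q_{[0,L)}$ and $\Mod(T)_{[L,L+d)}$. The left-hand side equals
\[
\sum_{d=0}^{\ell-1}\Bigl(h\bigl(\Mod(T_{L+d})\mid\mathcal F_d\bigr)-h\bigl(\Mod(\varepsilon\gamma_0)\bigr)\Bigr).
\]
The density of $\Mod(\varepsilon\gamma_0)$ is at most $2/\varepsilon$. So each term is at most $\log(2/\varepsilon)$, and for large $\ell$ the first $D$ terms contribute at most $\ell$. Hence there is $d\ge D$ with
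\begin{equation}\label{eq:spread}
h\bigl(\Mod(T_{L+d})\mid\mathcal F_d\bigr)\ge\log(\varepsilon/2)+\tau .
\end{equation}

It remains to turn entropy into a Fourier bound. Let $\Theta$ have a density on the circle, let $j\neq0$, and put $\phi=\E e^{2\pi ij\Theta}$. Multiplication by $j$ preserves the uniform measure, so $h(\Mod(j\Theta))\ge h(\Theta)$. Rotate $\Mod(j\Theta)$ to a variable $\Theta'\in[-\frac12,\frac12)$ with $\E e^{2\pi i\Theta'}=|\phi|$. Then
\[
1-|\phi|=2\,\E\sin^2(\pi\Theta')\ge8\,\E\Theta'^2\ge\frac8{2\pi e}\,e^{2h(\Theta')}\ge\frac13\,e^{2h(\Theta)} .
\]
Apply this to the conditional law of $\Mod(T_{L+d})$ given $\mathcal F_d$. By Jensen's inequality and \eqref{eq:spread},
\[
\E(1-|\phi|)\ge\varepsilon^2e^{2\tau}/12\ge\rho\varepsilon^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sat}]
Suppose that $f<a$. We must show that $f\ge C$. Fix $\eta,\rho>0$, and take $k$ so large that $\varepsilon=\eta/\sqrt k\le\varepsilon_0$. Apply Proposition~\ref{prop:block} $k$ times to obtain pairs $(L_i,d_i)$ with $d_{i+1}\ge d_i+L_i$. For $n\ge d_k+L_k$, the blocks
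\[
A_i=[n-d_i-L_i,\ n-d_i),\qquad1\le i\le k,
\]
are disjoint subsets of $[0,n)$, and their age increases with $i$. Consider the noisier samples
\[
Q'_t=\Mod\Bigl(P_t+Z_t+\varepsilon\sum_{i=1}^k\gamma^{(i)}_t\Bigr).
\]
The added noise is Gaussian with variance $\eta^2$.

Let $\mathcal G_i$ be generated by
\[
\Mod(P^{A_i}_t+Z_t)\quad(t\in A_i)\qquad\text{and}\qquad\Mod(P^{A_i}_t+\varepsilon\gamma^{(i)}_t)\quad(n-d_i\le t<n).
\]
Let $\mathcal G$ be generated by all the $\mathcal G_i$ together with
\begin{itemize}
\item the inputs $\xi_t$ with $t\le n$ outside the blocks,
\item the noises $Z_t$ with $t<n$ outside the blocks,
\item the variables $\gamma^{(i)}_t$ with $t<n-d_i$, for every $i$.
\end{itemize}
For $t<n$, the sample $Q'_t$ is a sum modulo one of $\mathcal G$-measurable terms, because $P_t^{A_i}=0$ before $A_i$ begins.

Different blocks involve disjoint sets of independent variables. Given $\mathcal G$, the variables $P_n^{A_i}+\varepsilon\gamma_n^{(i)}$ are therefore independent, and the $i$th has its conditional law given $\mathcal G_i$. Let $\phi_i(j)$ be the $j$th Fourier coefficient of that law. For $j\ne0$, Proposition~\ref{prop:block} and the fresh noise at time $n$ give
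\[
\E|\phi_i(j)|\le1-\rho\varepsilon^2,\qquad|\phi_i(j)|\le e^{-2\pi^2j^2\varepsilon^2}.
\]
The conditional density $p$ of $Q'_n$ given $\mathcal G$ satisfies $|\hat p(j)|\le\prod_i|\phi_i(j)|$. By independence,
\[
\E|\hat p(j)|^2\le e^{-2\pi^2j^2\eta^2}(1-\rho\varepsilon^2)^k\le e^{-2\pi^2j^2\eta^2}e^{-\rho\eta^2}.
\]
Since $\int p\log p\le\int p^2-1=\sum_{j\neq0}|\hat p(j)|^2$, we obtain
\[
h(Q'_n\mid Q'_{[0,n)})\ge h(Q'_n\mid\mathcal G)\ge-e^{-\rho\eta^2}\sum_{j\ne0}e^{-2\pi^2j^2\eta^2}
\]
for all large $n$. The law of $Q'$ does not depend on $\rho$ or $k$, and $\rho$ is arbitrary. So $h(Q'_n\mid Q'_{[0,n)})\to0$. Data processing now gives
\[
f\ge\lim_{n\to\infty}\tfrac1n\,I(\xi;Q'_{[0,n)})=-h\bigl(\Mod(Z_0+\eta\gamma_0)\bigr)\ge C-\beta(\eta).
\]
Letting $\eta\to0$ completes the proof.
\end{proof}

\section{Reconstruction Schemes}\label{sec:rec}

\subsection{Unfolding with Bounded Look-Ahead}

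We use the criterion of \cite{OTHSW}: the decoder holds the correctly unfolded past and must unfold the next sample. The only change is that it may inspect $m$ folded samples instead of one; see Algorithm~\ref{alg}. Let $p_m(\lambda)$ denote its overload probability. No decoder with the same data has a smaller one.

\begin{algorithm}[h]
\caption{Look-ahead unfolding}\label{alg}
\begin{algorithmic}[1]
\REQUIRE unfolded past $V_{<0}$, folded samples $W_0,\dots,W_{m-1}$
\STATE compute $\pi(k)=\mathbb P(V_0-W_0=k\mid V_{<0},W_{[0,m)})$ for $k\in\Z$
\STATE choose $\hat k$ maximizing $\pi$
\ENSURE $\hat V_0=W_0+\hat k$
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Unfolding threshold]\label{thm:unfold}
If $a\le C$, then $\lim_{m\to\infty}\limsup_{\lambda\to\infty}p_m(\lambda)=0$. If $a>C$, then $\liminf_{\lambda\to\infty}\inf_mp_m(\lambda)>0$.
\end{theorem}

\begin{proof}
\emph{Case $a\le C$.} A decoder can draw $\gamma$ itself, form $V'_{<0}$ and $W'_{[0,m)}$, estimate $K'_0=V'_0-W'_0$, and subtract $\eta\gamma_0$. The error probability of a maximum a posteriori estimate is at most the conditional entropy. Hence
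\[
p_m(\lambda)\le H(K'_0\mid V'_{<0},W'_{[0,m)}).
\]
Put $K'_t=V'_t-W'_t$. By stationarity, the chain rule and \eqref{eq:dec},
\[
m\,p_m(\lambda)\le H(K'_{[0,m)}\mid V'_{<0},W'_{[0,m)})\le m\,\bar h(V')-h(W'_{[0,m)}\mid Y_{<0}).
\]
Data processing gives $\bar h(V')\le\Rate(X;Y)+h(Z_0)+\beta(\eta)$. By \eqref{eq:IY} and Lemma~\ref{lem:transfer},
\[
\limsup_{\lambda\to\infty}p_m(\lambda)\le a+\beta(\eta)-\tfrac1m(\varphi_0+\dots+\varphi_{m-1}).
\]
As $m\to\infty$, the right-hand side tends to $a+\beta(\eta)-f$, which is at most $\beta(\eta)$ by Theorem~\ref{thm:sat}. Let $\eta\to0$.

\emph{Case $a>C$.} Put $K_t=V_t-W_t$. Apply \eqref{eq:dec} and the chain rule to a long block. For all $q$ and $m$ this gives
\[
H(K_0\mid V_{[-q,0)},W_{[0,m)})\ge\bar h(V)-\bar h(W)=\Rate(X;V)-\Rate(X;W),
\]
and we may let $q\to\infty$. For a Gaussian input, Gaussian noise minimizes the mutual information among noises of the same covariance \cite{DC}. So $\Rate(X;V)\ge a-o(1)$ by \eqref{eq:IY}. With Theorem~\ref{thm:main},
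\[
H(K_0\mid V_{<0},W_{[0,m)})\ge a-C-o(1),
\]
uniformly in $m$.

By the Kolmogorov--Szeg\H{o} formula, the linear prediction error of $V_0$ from $V_{<0}$ has variance $\Var(Z_0)\,e^{2a+o(1)}$. So $K_0$ differs from an integer computed from the data by a variable of second moment at most $b$, where $b$ does not depend on $\lambda$. Write $p=p_m(\lambda)$. Conditioning on whether the decoder errs bounds the last entropy by
\[
-p\log p-(1-p)\log(1-p)+\tfrac p2\log\bigl(2\pi e\,(b/p+\tfrac1{12})\bigr).
\]
This tends to zero with $p$. Hence $p$ is bounded away from zero.
\end{proof}

\subsection{Recovery without Side Information}

Below the threshold, the folded signal can be separated from the noise using the folded samples alone. The argument is of the area-theorem type familiar from coding theory \cite{KKM}.

\begin{corollary}\label{cor:denoise}
Suppose that $a<C$ and that no nontrivial rotation of the circle preserves the law of $Z_0$. Then there are estimators $\hat X_0$, depending only on $W$, such that $\Mod(X_0-\hat X_0)\to0$ in probability as $\lambda\to\infty$.
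\end{corollary}

\begin{proof}
Replace each $W_t$, independently with probability $\theta$, by a uniform variable. This is a channel of the same type, and for small $\theta>0$ its capacity still exceeds $a$. By Theorem~\ref{thm:main}, both channels have information rate $a+o(1)$. So erasing a random fraction $\theta$ of the samples costs $o(1)$ nats per sample. By the chain rule it costs at least $\theta\,(h(W_0\mid W_{\neq0})-h(Z_0))$. Hence $h(W_0\mid W_{\ne0})-h(Z_0)\to0$.

Let $\nu$ be the law of $Z_0$, and let $\pi$ be the conditional law of $\Mod(X_0)$ given $W_{\neq0}$. We have shown that $\E F(\pi)\to0$, where $F(\pi)=h(\pi*\nu)-h(\nu)\ge0$. Since $\nu$ has a bounded density, $F$ is weakly continuous on the compact set of probability measures on the circle. By strict concavity of entropy and the assumption on rotations, $F$ vanishes only at point masses. Therefore $|\E[e^{2\pi iX_0}\mid W_{\ne0}]|\to1$ in probability. Take for $2\pi\hat X_0$ the argument of this conditional expectation.
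\end{proof}

\section{Quantitative Assessment}\label{sec:assess}

\subsection{Converters with $R$ Bits}

Take a flat spectrum with variance $e^{2a\lambda}$, and the converter of Section~\ref{sec:channel}. Once the samples are unfolded, an ideal low-pass filter leaves the mean square error $4^{-R}/(12\lambda)$. The relative error is thus $e^{-(2a+o(1))\lambda}$, and Shannon's exponent corresponds to $a=R\log2$.

The back-off in \eqref{eq:old} is $\delta=R-a/\log2$. To certify an overload probability of $10^{-6}$, that bound needs $\delta>1.6$ bits per sample. For $R=1$ it never falls below $2e^{-6}\approx0.005$.

In contrast, Theorem~\ref{thm:unfold} gives any prescribed overload probability for every $R\ge1$ and every $\delta>0$, once $m$ and $\lambda$ are large. It also shows that no $\delta<0$ is possible. Corollary~\ref{cor:denoise} applies as well. So one-bit samples determine the signal modulo the folding range to a vanishing fraction of that range, whenever $a<\log2$.

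\subsection{Modulo Receivers}

Consider a band-limited input of power $\mathsf P$, in white noise of in-band power $\mathsf N$, and put $\mathrm{SNR}=\mathsf P/\mathsf N$. Sampling at $\lambda$ times the Nyquist rate produces i.i.d.\ Gaussian noise of variance $\lambda\mathsf N$. A receiver that outputs $R$ bits per sample obtains at most
\begin{equation}\label{eq:cap}
\min\bigl\{R\lambda,\ \tfrac12\log_2(1+\mathrm{SNR})\bigr\}
\end{equation}
bits per Nyquist interval.

\begin{corollary}
Fix $R\ge1$, and let $\lambda\to\infty$ with $(\log_2\mathrm{SNR})/(2\lambda)\to r\in(0,\infty)$. With a Gaussian input and a suitable folding range, the dithered $R$-bit modulo converter has information rate $1-o(1)$ times \eqref{eq:cap}.
\end{corollary}

\begin{proof}
Take the folding range $\sqrt{\lambda\mathsf N}/\tau$ and normalize it to one. The signal then has spectral density $\tau^2\,\mathrm{SNR}$ on its band, so $a=r\log2$. The noise is the folded sum of $\tau\gamma_t$ and the uniform quantization noise. Its capacity $C$ tends to $R\log2$ as $\tau\to0$. Apply Theorem~\ref{thm:main}, and let $\tau\to0$ sufficiently slowly.
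\end{proof}

In particular, $\frac12\log_2\mathrm{SNR}$ memoryless one-bit samples per Nyquist interval attain the unquantized capacity to first order. By \eqref{eq:cap}, no smaller multiple of $\log_2\mathrm{SNR}$ can do so.

\section{Conclusions and Looking Ahead}\label{sec:end}

In the limit of large oversampling, the information rate of a modulo converter is the smaller of two obvious bounds: the information in the unfolded samples, and the capacity of one folded sample. The per-sample back-off in earlier guarantees is therefore not a property of the converter. A bounded look-ahead removes it, even with one bit per sample.

\subsection*{Open Directions}

\subsubsection*{Theoretical Considerations}
\begin{itemize}
\item Error propagation. Theorem~\ref{thm:unfold} supplies the correct past, as does \cite{OTHSW}, but unlike \eqref{eq:old} it gives no explicit bound on the overload probability. We have therefore not shown that an unaided decoder runs without error over a horizon that is long compared with the reconstruction filter. The other results involve no such assistance.
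\item Worst-case signals. Our statements concern Gaussian signals. Uniform guarantees would require ruling out individual smooth sequences that stay close to the integers, whereas Lemma~\ref{lem:unfold} only bounds their entropy.
\end{itemize}

\subsubsection*{Practical Considerations}
\begin{itemize}
\item Complexity. Algorithm~\ref{alg} is a maximum a posteriori rule, and the look-ahead provided by our proof is very large. Efficient decoders near the threshold remain to be found.
\item Finite oversampling. It would be useful to know how quickly the information rate approaches $\min\{a,C\}$.
\end{itemize}

\end{document}
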